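\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{definition}{\bf Definition}
\newtheorem{remark}{\bf Remark}

\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\inr}{\mathsf{INR}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Creg}{\mathbf{C}}
\newcommand{\Cin}{\mathbf{C}_{\rm inner}}
\newcommand{\Cout}{\mathbf{C}_{\rm outer}}
\newcommand{\pow}{\operatorname{pow}}
\newcommand{\ol}{\overline}

\begin{document}

\title{\LARGE A short proof that independent signaling is optimal to within
one bit for the Gaussian interference channel with common information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the interference channel with common information (IC-CI), two senders
each have a message for their own receiver, and they share a third message
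that both receivers want. Vaze and Varanasi gave explicit inner and outer
bounds for the Gaussian IC-CI, the inner one based on independent
signaling, and showed that they differ by at most one bit per message. This
paper gives a short, self-contained proof. Every reliable code determines
its own rate split, namely the information that each individual message
leaks to the other receiver. With this split, the converse and the error
analysis of a random code produce the same five inequalities per receiver,
and the gap can be read off. We also show that near the coordinate planes
the one-bit statement fails under the literal definition in the original
paper. It holds there for the capacity region, still with independent
signaling, if the private powers may depend on the target rates.
\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} interference channel (IC) models two links that share
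a noisy medium. Its standard inner bound is due to Han and Kobayashi
\cite{HK}, who split each message into a public and a private part. Chong
et al.\ \cite{CMGE} gave a compact description of that bound. For the
Gaussian IC, Etkin, Tse and Wang \cite{ETW} showed that placing the private
part at the noise level of the other receiver loses at most one bit.
Telatar and Tse \cite{TT} extended this to a class of semi-deterministic
channels.

The IC with common information (IC-CI) adds a message that both senders
know and both receivers must decode. It was studied by Tan \cite{Tan}, and
later by Jiang, Xin and Garg \cite{JXG}, who generalized the Han--Kobayashi
region to it. Vaze and Varanasi \cite{VV} proved that for the Gaussian
IC-CI one explicit scheme, in which the senders use independent codebooks,
is within one bit of an explicit outer bound. Their proof imports the coding
theorem of \cite{JXG} and a converse bound from \cite{ETW}. It derives the
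other bounds on sums of rates by separate genie-aided arguments, most of
which cancel entropies between the two receivers. Romero and Varanasi
\cite{RV} obtained a one-bit gap by extending \cite{TT}, with bounds that
are unions over input distributions.

In this paper, we prove the theorem of \cite{VV}, with the same two
regions, one receiver at a time. There are two ingredients.
\begin{enumerate}
\item Given any code, define the public rate $T_i$ of user $i$ to be the
information about its message carried by the interference it causes,
conditioned on the common message. The whole converse is then a single
chain-rule inequality, evaluated for five choices of side information.
\item In the random code, let $T_i$ be the rate of a bin index and not of a
sub-message, so that it may exceed the message rate. The five kinds of
decoding error then match the five converse inequalities. The explicit inner
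bound is achieved with one input distribution and no time sharing.
\end{enumerate}
Besides the basic properties of entropy, the proof uses only Fano's
inequality, the Gaussian maximum-entropy bound and the law of large numbers.

The closest precedent for the first ingredient is the work of Bresler and
Tse \cite{BT}, who derive the public--private split from an arbitrary code
for the linear deterministic IC. The quantity $T_i$ is a conditional form of
the disturbance rate of Bandemer and El Gamal \cite{BE}. The genie signals
come from \cite{EC,ETW}, conditioning on the common message comes from
\cite{JXG,VV}, and the private powers come from \cite{ETW}. The five
inequalities have the form familiar from superposition coding
\cite{CMGE,JXG}. Our contribution is to prove the Gaussian converse directly
in that form, with a coding argument that matches it term by term.

The next section gives the model and definitions, and
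Section~\ref{sec:split} describes the regions in terms of rate splits.
Section~\ref{sec:main} states the results, including a correction to
\cite{VV} for rates below one bit.
Sections~\ref{sec:inner}--\ref{sec:gap} contain the proofs, and
Section~\ref{sec:concl} concludes.

\section{Channel Model and Definitions}

Logarithms are to base $2$ and $x^+=\max(x,0)$. Throughout, $(i,j)$ stands
for either $(1,2)$ or $(2,1)$.

\subsection{The Gaussian IC-CI}

Over a block of length $n$, receiver $i$ observes
\[
Y_i=h_{ii}X_i+h_{ij}X_j+Z_i\in\mathbb{C}^n,\qquad Z_i\sim\CN(0,I_n).
\]
The complex gains are fixed and known. We write $\snr_i=|h_{ii}|^2$ and
$\inr_i=|h_{ij}|^2$. The messages $M_0,M_1,M_2$ are independent, and $M_k$
is uniform on $\lceil 2^{nR_k}\rceil$ values. The input $X_i$ is a function
of $(M_0,M_i)$ and satisfies $\pow(X_i)\le1$, where
$\pow(X)=\frac1n\E\|X\|^2$. Receiver $i$ must decode $(M_0,M_i)$.

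A triple $R=(R_0,R_1,R_2)$ is achievable if, along some sequence of codes,
both error probabilities tend to zero. The capacity region $\Creg$ is the
closure of the set of achievable triples. Each error probability involves
only one of the noises, so we may take $Z_1$ and $Z_2$ to be independent.

\subsection{The Inner and Outer Regions}

\begin{definition}
For a list of constants $\gamma=(a_i,d_i,e_i,g_i,g_i')_{i=1,2}$, let
$\mathcal{P}(\gamma)$ be the set of $R\in\mathbb{R}^3$ that satisfy the
thirteen inequalities
\begin{equation}\label{eq:P}
\begin{aligned}
R_i&\le d_i, & R_0+R_i&\le g_i',\\
R_1+R_2&\le g_i+a_j, & R_0+R_1+R_2&\le g_i'+a_j,\\
2R_i+R_j&\le a_i+g_i+e_j,\qquad & R_0+2R_i+R_j&\le a_i+g_i'+e_j,\\
R_1+R_2&\le e_1+e_2.
\end{aligned}
\end{equation}
\end{definition}

\begin{definition}
For private powers $p=(p_1,p_2)\in[0,1]^2$, put $N_i=1+\inr_i\,p_j$. The
list $\Gamma(p)$ consists of the constants on the left below, and the list
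$\ol\Gamma$ of those on the right:
\begin{align*}
A_i&=\log\Big(1+\frac{\snr_i\,p_i}{N_i}\Big), &
\ol A_i&=\log\Big(1+\frac{\snr_i}{1+\inr_j}\Big),\\
D_i&=\log\Big(1+\frac{\snr_i}{N_i}\Big), &
\ol D_i&=\log(1+\snr_i),\\
E_i&=\log\frac{1+\inr_i+\snr_i\,p_i}{N_i}, &
\ol E_i&=\log\Big(1+\inr_i+\frac{\snr_i}{1+\inr_j}\Big),\\
G_i&=\log\frac{1+\snr_i+\inr_i}{N_i}, &
\ol G_i&=\log(1+\snr_i+\inr_i),\\
G_i'&=G_i, &
\ol G_i'&=\log\big(1+(|h_{ii}|+|h_{ij}|)^2\big).
\end{align*}
Let $p_i^*=\min(1,1/\inr_j)$, with $1/0=\infty$, and define
\[
\Cin(p)=\mathcal{P}(\Gamma(p))\cap\mathbb{R}_+^3,\qquad
\Cin=\Cin(p^*),\qquad
\Cout=\mathcal{P}(\ol\Gamma)\cap\mathbb{R}_+^3 .
\]
\end{definition}

The regions $\Cin$ and $\Cout$ are exactly those of
\cite[Definitions 9 and 10]{VV}.

\section{A Description of the Regions by Rate Splits}\label{sec:split}

Call $T=(T_1,T_2)\in\mathbb{R}_+^2$ a \emph{split} of $R$ for $\gamma$ if,
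for both choices of $(i,j)$,
\begin{subequations}\label{eq:split}
\begin{align}
R_i-T_i&\le a_i,\label{sa}\\
R_i&\le d_i,\label{sd}\\
R_i-T_i+T_j&\le e_i,\label{se}\\
R_i+T_j&\le g_i,\label{sg}\\
R_0+R_i+T_j&\le g_i'.\label{sh}
\end{align}
\end{subequations}
We do not require $T_i\le R_i$.

\begin{lemma}\label{lem:split}
Suppose that $a_i\le e_i$ and $d_i\le g_i$, as is the case for $\Gamma(p)$
and $\ol\Gamma$. Then $R\in\mathcal{P}(\gamma)$ if and only if $R$ has a
split for $\gamma$.
\end{lemma}

\begin{IEEEproof}
Suppose that $T$ is a split. The first row of \eqref{eq:P} follows from
\eqref{sd}, \eqref{sh} and $T_j\ge0$. For the second row, add \eqref{sa} for
$j$ to \eqref{sg} or \eqref{sh} for $i$. For the third, add \eqref{sa} for
$i$ and \eqref{se} for $j$ to \eqref{sg} or \eqref{sh} for $i$. For the
last, add the two instances of \eqref{se}.

Conversely, let $R\in\mathcal{P}(\gamma)$ and put
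\[
T_i=\max\{0,\ R_i-a_i,\ R_1+R_2-e_i-a_j\}.
\]
Then \eqref{sa} and \eqref{sd} hold. The three possible values of $T_j$ turn
\eqref{sh} into the right column of \eqref{eq:P}. They turn \eqref{sg} into
the first three rows of the left column, with $g_i\ge d_i$ in place of
$d_i$. Finally, they turn $R_i+T_j-e_i$ into
\[
R_i-e_i,\qquad R_1+R_2-e_i-a_j,\qquad (R_i-a_i)+(R_1+R_2-e_1-e_2).
\]
Each of these is at most $T_i$, which gives \eqref{se}.
\end{IEEEproof}

\section{Main Results}\label{sec:main}

The first three theorems contain the inner bound, the outer bound and the
one-bit comparison of \cite[Theorems 2--4]{VV}. By \emph{independent
signaling} we mean, as in \cite{VV}, that the two senders draw their
codebooks independently of each other.

\begin{theorem}\label{thm:inner}
For every $p\in[0,1]^2$, we have $\Cin(p)\subseteq\Creg$, and this region is
achieved by independent signaling with two Gaussian layers per sender.
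\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:inner}.
\end{IEEEproof}

\begin{theorem}\label{thm:outer}
$\Creg\subseteq\Cout$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:outer}.
\end{IEEEproof}

\begin{theorem}\label{thm:gap}
For all channel gains, $\Cin$ is within one bit of $\Cout$, and hence of
$\Creg$, in the following sense. If $R\in\Cout$, then $R-(1,1,1)$ satisfies
all thirteen inequalities of $\mathcal{P}(\Gamma(p^*))$. If moreover
$R_1,R_2\ge1$, then $((R_0-1)^+,R_1-1,R_2-1)\in\Cin$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:gap}-A.
\end{IEEEproof}

In particular, a point on any of the thirteen faces of $\Cin$ cannot be
increased by more than one bit in every coordinate and remain achievable.

\begin{remark}[On the meaning of one bit in \cite{VV}]\label{rem:literal}
The first assertion of Theorem~\ref{thm:gap} is what the bound-by-bound
comparison in \cite{VV} establishes. Read literally,
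\cite[Definition 13]{VV} asks for more: every $R\in\Cout$ should exceed some
\emph{nonnegative} point of $\Cin$ by at most one bit in each coordinate.
That statement is false, even with $\Creg$ in place of $\Cout$. Take
$h_{11}=1$, $h_{12}=h_{21}=4$ and $h_{22}=32$. The triple $(0,0,\log1025)$
lies in $\Creg$, since sender 1 can stay silent. But every point of $\Cin$
has
\[
R_2\le G_1+A_2=\log9+\log33=\log297<\log1025-1 .
\]
\end{remark}

The literal statement does hold for the capacity region if the private
powers can adapt to the rates.

\begin{theorem}\label{thm:axes}
For every $R\in\Creg$ there is a $p\in[0,1]^2$ such that
\[
\big((R_0-1)^+,(R_1-1)^+,(R_2-1)^+\big)\in\Cin(p).
\]
Thus independent signaling comes within one bit of every point of $\Creg$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:gap}-B.
\end{IEEEproof}

\begin{remark}[On \cite{CMGE,KV,PV}]
The usual constraint $T_i\le R_i$ leads to extra inequalities such as
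$R_i\le a_i+e_j$. These are removed in \cite{CMGE,KV} by changing the input
distribution, a step that binning makes unnecessary here. For a related
channel, Pang and Varanasi \cite{PV} also distinguish between fixed and
rate-dependent private powers, and obtain gaps of two bits and one bit,
respectively.
\end{remark}

\section{Proof of Theorem \ref{thm:inner}}\label{sec:inner}

Let $R\in\Cin(p)$, let $T$ be a split of $R$ for $\Gamma(p)$, and fix
$\delta>0$. It suffices to achieve the rates $(R_k-\delta)^+$. Put
$L_k=\lceil2^{n(R_k-\delta)}\rceil$ and $K_i=\lceil2^{nT_i}\rceil$.

\underline{The code:}
Message $m_k$ ranges over $\{0,\dots,L_k-1\}$, and the bin of $m_i$ is
$b_i=m_i\bmod K_i$. At most $(L_i-1)/K_i$ other messages share a bin with a
given one. Draw all the vectors
\[
U_i(m_0,b_i)\sim\CN(0,(1-p_i)I_n),\qquad Q_i(m_0,m_i)\sim\CN(0,p_iI_n)
\]
independently. Sender $i$ transmits
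$X_i(m_0,m_i)=U_i(m_0,b_i)+Q_i(m_0,m_i)$. Receiver 1 finds the triple
$(m_0,m_1,b_2)$ whose word
\[
h_{11}X_1(m_0,m_1)+h_{12}U_2(m_0,b_2)
\]
is nearest to $Y_1$, and outputs $(m_0,m_1)$. Receiver 2 is symmetric.

\underline{Counting competitors:}
Fix the transmitted messages. Then $Y_1$ is the true word plus the noise
$Z=h_{12}Q_2(m_0,m_2)+Z_1\sim\CN(0,N_1I_n)$, which is independent of all the
candidate words. The triples with a wrong $(m_0,m_1)$ fall into five
classes. In the table, $v$ is the total received power of the layers in
which such a competitor differs from the true word.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|lll|l|l}
 & m_0 & m_1 & b_2 & \text{number, at most} & v\\ \hline
\eqref{sa}&\text{right}&\text{wrong, same bin}&\text{right}
 &(L_1-1)/K_1&\snr_1p_1\\
\eqref{sd}&\text{right}&\text{wrong bin}&\text{right}
 &L_1-1&\snr_1\\
\eqref{se}&\text{right}&\text{wrong, same bin}&\text{wrong}
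 &(L_1-1)K_2/K_1&\snr_1p_1+\inr_1(1-p_2)\\
\eqref{sg}&\text{right}&\text{wrong bin}&\text{wrong}
 &(L_1-1)K_2&\snr_1+\inr_1(1-p_2)\\
\eqref{sh}&\text{wrong}&\text{any}&\text{any}
 &(L_0-1)L_1K_2&\snr_1+\inr_1(1-p_2)
\end{array}
\]
In each row, $\log(1+v/N_1)$ is the right side of the indicated inequality.
The number of competitors is at most $4\cdot2^{n(\ell-\delta)}$, where
$\ell$ is its left side, because $L_k-1<2^{n(R_k-\delta)}$,
$L_1\le2\cdot2^{nR_1}$ and $2^{nT_i}\le K_i\le2\cdot2^{nT_i}$. So each class
has at most $4\cdot2^{-n\delta}(1+v/N_1)^n$ members.

\underline{The error probability:}
Fix a class. Let $S$ be the sum of the received layers of the true word that
this class replaces, and let $S'$ be the corresponding sum for one
competitor. Then $S,S'\sim\CN(0,vI_n)$, and $S,S',Z$ are independent.
Markov's inequality and a Gaussian integral give
\begin{align*}
\Pr\big\{\|S+Z-S'\|^2\le\|Z\|^2\,\big|\,S,Z\big\}
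&\le e^{\|Z\|^2/N_1}\,\E\big[e^{-\|S+Z-S'\|^2/N_1}\,\big|\,S,Z\big]\\
&=\Big(1+\frac v{N_1}\Big)^{-n}
\exp\Big(\frac{\|Z\|^2}{N_1}-\frac{\|S+Z\|^2}{N_1+v}\Big).
\end{align*}
The last factor is the same for all competitors in the class. By the law of
large numbers, both terms of its exponent are $n+o(n)$ in probability, so
the factor is at most $2^{n\delta/2}$ with probability tending to one. By
the union bound, the class causes an error with probability at most
$4\cdot2^{-n\delta/2}+o(1)$.

\underline{The power constraint:}
Multiply all codeword variances by a constant slightly below one, so that
each $\log(1+v/N_1)$, and its analogue at receiver 2, drops by less than
$\delta/4$. The error probability still vanishes. Let each sender transmit
$0$ in place of any codeword of energy above $n$, which happens with
vanishing probability. Every realization of the codebooks now meets the
power constraint, and some realization is at least as reliable as the
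average. \hfill\IEEEQED

\section{Proof of Theorem \ref{thm:outer}}\label{sec:outer}

Take a sequence of codes that achieves $R$. Define $V_i=h_{ji}X_i+Z_j$, so
that $Y_i=h_{ii}X_i+V_j$, and put
\begin{equation}\label{eq:T}
T_i=\tfrac1n I(M_i;V_i\mid M_0).
\end{equation}
The maximum-entropy bound $h(X)\le n\log(\pi e\pow(X))$ shows that
\begin{equation}\label{eq:Tbound}
0\le T_i\le\log(1+\inr_j).
\end{equation}
Pass to a subsequence along which $T_1$ and $T_2$ converge. We show that the
limit is a split of $R$ for $\ol\Gamma$. Since $\Cout$ is closed,
Lemma~\ref{lem:split} then gives the theorem. By symmetry, it suffices to
treat receiver 1.

\underline{One inequality:}
Let $W$ be any function of $(M_0,M_1,M_2,Z_2)$, and let $\phi(W)$ be any
estimate of $Y_1$. Then
\begin{align}
H(M_0,M_1\mid W)+I(M_2;V_2\mid W,M_0,M_1)-o(n)
&\le I(M_0,M_1,M_2;Y_1\mid W)\nonumber\\
&=h(Y_1\mid W)-h(Z_1)\nonumber\\
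&\le n\log\pow\big(Y_1-\phi(W)\big).\label{eq:master}
\end{align}
The first step uses the chain rule, Fano's inequality, and the fact that
$Y_1$ and $V_2$ determine each other given $(M_0,M_1)$. The second holds
because $Z_1$ is independent of $W$ and the messages. The third is the
maximum-entropy bound.

\underline{Five choices of $W$:}
Given $M_0$, the pairs $(M_1,V_1)$ and $(M_2,V_2)$ are independent. Together
with \eqref{eq:T}, this gives the two information columns of the table
below, up to $o(1)$. For the estimates, put
\[
\tilde X_i=X_i-\E[X_i\mid M_0],\qquad
\check X_1=\frac{\tilde X_1-h_{21}^*Z_2}{1+\inr_2}.
\]
The vectors $\tilde X_1,\tilde X_2,Z_1,Z_2$ are mutually uncorrelated and
have power at most $1$. Hence $\pow(\check X_1)\le1/(1+\inr_2)$. Also,
\[
X_1-\check X_1=\frac{\E[X_1\mid M_0]+h_{21}^*V_1}{1+\inr_2}
\]
is a function of $(M_0,V_1)$. So each vector in the last column has the form
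$Y_1-\phi(W)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c|l}
 & W & \frac1nH(M_0,M_1|W) & \frac1nI(M_2;V_2|W,M_0,M_1) & Y_1-\phi(W)\\
\hline
\eqref{sa}&M_0,M_2,V_1&R_1-T_1&0&h_{11}\check X_1+Z_1\\
\eqref{sd}&M_0,M_2&R_1&0&h_{11}\tilde X_1+Z_1\\
\eqref{se}&M_0,V_1&R_1-T_1&T_2&h_{11}\check X_1+h_{12}\tilde X_2+Z_1\\
\eqref{sg}&M_0&R_1&T_2&h_{11}\tilde X_1+h_{12}\tilde X_2+Z_1\\
\eqref{sh}&\text{constant}&R_0+R_1&T_2&h_{11}X_1+h_{12}X_2+Z_1
\end{array}
\]
In the first four rows the powers of the summands add, and the totals are at
most $2^{\ol A_1}$, $2^{\ol D_1}$, $2^{\ol E_1}$ and $2^{\ol G_1}$. In the
last row, the triangle inequality bounds the power by
$1+(|h_{11}|+|h_{12}|)^2=2^{\ol G_1'}$. Thus, in the limit, the five
instances of \eqref{eq:master} are the five inequalities \eqref{eq:split}
for $\ol\Gamma$. \hfill\IEEEQED

\section{Proofs of Theorems \ref{thm:gap} and \ref{thm:axes}}\label{sec:gap}

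The inequality $(x+y)^2\le2(x^2+y^2)$ gives $\ol G_i'\le\ol G_i+1$. So if
$T$ is a split of $R$ for $\ol\Gamma$, then \eqref{sg} and \eqref{sh}
together yield
\begin{equation}\label{eq:common}
(R_0-1)^++R_i+T_j\le\ol G_i .
\end{equation}

\subsection{Proof of Theorem \ref{thm:gap}}

For $p=p^*$ we have $N_i\le2$ and $p_i\ge1/(1+\inr_j)$. Hence each of
$A_i,D_i,E_i,G_i$ is at least its barred counterpart minus $1$.

Let $R\in\Cout$, and let $T$ be a split of $R$ for $\ol\Gamma$. Each of
\eqref{sa}--\eqref{sg} and \eqref{eq:common} contains $R_i$ exactly once.
So the same $T$ is a split of $((R_0-1)^+,R_1-1,R_2-1)$ for $\Gamma(p^*)$.
By Lemma~\ref{lem:split}, this triple lies in $\mathcal{P}(\Gamma(p^*))$,
and therefore so does the smaller triple $R-(1,1,1)$. \hfill\IEEEQED

This completes the proof of the result of \cite{VV}. What follows is needed
only for the correction in Theorem~\ref{thm:axes}.

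\subsection{Proof of Theorem \ref{thm:axes}}

We use the conditional entropy power inequality \cite[Ch.~2]{EK}. If
$F,F'\in\mathbb{C}^n$ are conditionally independent given $M$, with
conditional densities and finite entropies, then
\[
2^{h(F+F'|M)/n}\ge2^{h(F|M)/n}+2^{h(F'|M)/n}.
\]
We apply it as in \cite[Corollary 2]{BE}.

The constants $\Gamma(p)$ are continuous on $[0,1]^2$, so $\bigcup_p\Cin(p)$
is closed. We may therefore assume that $R$ is achievable. Write
$R_k'=(R_k-1)^+$, and let $T$ be the limiting split from
Section~\ref{sec:outer}. By Theorem~\ref{thm:gap} and symmetry, we may also
assume that $R_1'=0$. Put
\[
\tau=\min(T_2,1),\qquad
p=\Big(0,\frac{2^\tau-1}{\inr_1}\Big),\qquad
T'=(0,T_2-\tau),
\]
with $p_2=1$ if $\inr_1=0$. By \eqref{eq:Tbound}, we have $p_2\le1$,
$N_1=2^\tau$ and $N_2=1$. By Lemma~\ref{lem:split}, it suffices to show that
$T'$ is a split of $R'$ for $\Gamma(p)$.

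Since $G_1=\ol G_1-\tau$ and $G_2=\ol G_2$, inequalities \eqref{sg} and
\eqref{sh} follow from \eqref{eq:common} at both receivers. At receiver 1,
\eqref{sa} and \eqref{sd} are trivial, and \eqref{se} is \eqref{eq:Tbound}.
At receiver 2, \eqref{sd} holds because $D_2=\ol D_2$, and \eqref{se}
follows from \eqref{sa} because $T_1'=0$. It remains to prove
\begin{equation}\label{eq:last}
R_2'-T_2'\le\log(1+\snr_2\,p_2).
\end{equation}
This is clear if $R_2\le1$ or $\inr_1=0$, so assume that neither holds. If
$T_2\ge1$, then $p_2=1/\inr_1$ and the left side is $R_2-T_2\le\ol A_2$, so
\eqref{eq:last} holds.

Now let $T_2<1<R_2$. Giving $M_1$ to receiver 2 and applying Fano's
inequality, we get
\[
nR_2\le I(M_2;h_{22}X_2+Z_2\mid M_0)+o(n).
\]
If $\snr_2\le\inr_1$, this observation is a stochastically degraded version
of $V_2$, which forces $R_2\le T_2$, a contradiction. So $\snr_2>\inr_1$.
Given $M_0$, the vector $V_2/h_{12}$ is then distributed as
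$F=X_2+Z_2/h_{22}$ plus an independent Gaussian vector $F'$ with variance
$1/\inr_1-1/\snr_2$ per coordinate. Apply the entropy power inequality,
divide by $\pi e$, and let $n\to\infty$. This gives
\[
\frac{2^{T_2}}{\inr_1}\ge
\frac{2^{R_2}}{\snr_2}+\frac1{\inr_1}-\frac1{\snr_2}.
\]
Equivalently, $R_2\le\log(1+\snr_2\,p_2)$, which implies \eqref{eq:last}.
\hfill\IEEEQED

\section{Conclusion}\label{sec:concl}

The one-bit theorem for the Gaussian IC-CI reduces to a comparison of two
five-row tables. The leakage rates of an arbitrary code can be reused as the
bin rates of a Gaussian code with independent signaling. Each individual
message then pays one bit, because the private interference at most doubles
the noise. The common message pays one bit, because coherent transmission at
most doubles the received power.

\end{document}
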